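\documentclass[11pt,paper=letter]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[numbers,sort]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\def\T{{\mathrm{\scriptscriptstyle T}}}
\def\v{\varepsilon}
\def\var{\operatorname{var}}
\def\pr{\operatorname{pr}}
\def\unadj{\textnormal{unadj}}
\def\ols{\textnormal{ols}}
\def\sumi{\sum_{i=1}^{B}}
\def\sumz{\sum_{z=0}^{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}

\title{A two-swap proof of the limit theory for regression adjustment in stratified randomized experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\footnotesize\textbf{Abstract}

\noindent Liu and Yang showed that the regression-adjusted estimator of the average treatment effect in a stratified experiment is asymptotically normal, whatever the number and sizes of the strata, and that its variance can be estimated conservatively. They also showed that adjustment costs no asymptotic precision when the strata share a limiting treated fraction. We give a short, self-contained proof of this theorem under its original conditions. The proof rests on one observation: revealing the assignments of two units moves the mean of a statistic by at most twice the largest effect of a swap. Applied to a complex exponential, this gives the finite population central limit theorem. Applied to a weighted sum of sample variances, it gives the consistency of the regression coefficients and of the variance estimators.

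\ \\
\noindent\textbf{Keywords}

\noindent Blocking; Characteristic function; Covariate adjustment; Finite population central limit theorem; Randomization-based inference.
\end{abstract}

\section{Introduction}

In a randomized experiment, the assignment mechanism alone can justify inference about treatment effects \citep{neyman,rubin}. Baseline information can then be used twice, first to form strata and later as regressors. The randomization-based theory of regression adjustment was developed by \citet{lin} and \citet{liding} for complete randomization, and by \citet{fogarty} for pairs. \citet{liuyang} covered any mixture of small and large strata. Their main result, their Theorem~3, gives the limiting distribution of the adjusted estimator, its gain in precision, and the limit of a variance estimator.

The difficulty is that assignments are dependent within a stratum, while neither the number of strata nor their sizes need diverge. \citet{liuyang} import the central limit theorem of \citet{bickel}, and control sample covariances by a separate moment calculation. Several other routes to asymptotic normality are now available. \citet{liurenyang} approximate the statistic by a sum of independent variables, following \citet{hajek}, and apply the Lindeberg--Feller theorem. \citet{dht} combine exchangeable pairs with a Marcinkiewicz--Zygmund inequality for permutations. \citet{tuvaandorj} applies Stein's method to perturbed permutations, and \citet{tian} construct a zero-bias coupling that yields a Berry--Esseen bound. For a single stratum, \citet{roos} uses characteristic functions and an identity for permanents.

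We derive both the central limit theorem and the convergence of sample covariances from one inequality, Proposition~\ref{prop:swap}, whose proof is a few lines of counting. This gives Theorems 1--3 of \citet{liuyang} at full strength. The argument constructs no auxiliary random variables, solves no Stein equation, computes no fourth moments, and treats strata of all sizes alike. Apart from the inequality of Chebyshev, the only probabilistic results quoted are L\'evy's continuity theorem and Slutsky's lemma.

The ingredients have precedents. Symmetrizing over a swap is the exchangeable-pair device of \citet{stein}, and deriving a differential equation for the characteristic function goes back to \citet{tikhomirov}. The closest argument is that of \citet{roos}, who combines the two and then expands the error according to how two pairs of indices overlap. The fact that two assignments can be reset by two swaps also underlies the couplings of \citet{goldsteinreinert} and \citet{tian}. Our variance calculation uses the size-bias identity \citep{goldsteinrinott}, and swaps have recently been used to obtain concentration bounds in experiments \citep{song,freidling}. What we add is an averaging argument that replaces the couplings and the case analysis, and the observation that the resulting inequality suffices for the whole theorem.

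\section{Stratified randomized experiments}

There are $N$ units in $B$ strata, of sizes $n_1,\ldots,n_B$. Let $Z_{ij}=1$ if unit $j$ of stratum $i$ is treated, and $Z_{ij}=0$ otherwise. The vector $Z$ is uniform over all assignments that place $n_{zi}\geq1$ units of stratum $i$ in arm $z$, for every $i$ and for $z=0,1$. Put $c_i=n_i/N$, $p_{zi}=n_{zi}/n_i$ and $p_i=p_{1i}$. Each unit carries nonrandom potential outcomes $y_{ij}(1)$, $y_{ij}(0)$ and a nonrandom covariate vector $X_{ij}\in\mathbb{R}^K$. Limits are taken as $N\to\infty$ with $K$ fixed; everything else may depend on $N$.

For an array $a=(a_{ij})$, let $a_{i\cdot}$ be its mean in stratum $i$ and $\hat a_{zi}$ its mean in arm $z$ of that stratum. Let $S_i(a,b)$ and $s_{zi}(a,b)$ be the corresponding covariances of two arrays, with divisors $n_i-1$ and $n_{zi}-1$. We write $S_i^2(a)$ and $s_{zi}^2(a)$ for the variances, and extend the notation to vectors in the usual way. Define
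\[
W(a)=\sumi\sum_{j=1}^{n_i}(Z_{ij}-p_i)a_{ij},\qquad R_i(a)=\max_{j,k}|a_{ij}-a_{ik}|.
\]
Adding stratum-specific constants to $a$ changes none of $W$, $R_i$, $S_i$ and $s_{zi}$.

The average treatment effect and its stratified difference-in-means estimator are
\[
\tau=\sumi c_i\{y_{i\cdot}(1)-y_{i\cdot}(0)\},\qquad
\hat\tau_{\unadj}=\sumi c_i(\hat y_{1i}-\hat y_{0i}),
\]
where $\hat y_{zi}$ is the mean of $y(z)$ in arm $z$ of stratum $i$. For a pair of arrays $a(1)$, $a(0)$, put
\[
a^*_{ij}=\frac{a_{ij}(1)}{p_{1i}}+\frac{a_{ij}(0)}{p_{0i}},\qquad
V_z(a)=\sumi\frac{c_i}{p_{zi}}S_i^2\{a(z)\},\qquad
D(a)=\sumi c_iS_i^2\{a(1)-a(0)\},
\]
and $V(a)=V_1(a)+V_0(a)$. Direct expansion, using $p_{1i}+p_{0i}=1$, gives
\begin{equation}\label{eq:basic}
N(\hat\tau_{\unadj}-\tau)=W(y^*),\qquad
\sumi c_ip_{1i}p_{0i}S_i^2(a^*)=V(a)-D(a).
\end{equation}

A \emph{swap} exchanges the assignments of two units in the same stratum. Swaps preserve the distribution of $Z$. All our limit results follow from the next inequality.

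\begin{proposition}\label{prop:swap}
Let $F$ be a complex-valued function of $Z$ that changes by at most $L$ under any swap. Let $A=\{Z_{ij}=u,\ Z_{ik}=v\}$, where $j\neq k$ and $\pr(A)>0$. Then
\[
|E(F\mid A)-E(F)|\leq 2L.
\]
\end{proposition}

\section{Asymptotic normality of the unadjusted estimator}

\subsection{Finite population central limit theorem}

Both $W(a)$ and a sample variance are sums over pairs of units, so Proposition~\ref{prop:swap} applies to both. The resulting bounds hold for every $N$. We write $\iota=\sqrt{-1}$.

\begin{theorem}\label{thm:finite}
Let $a$ be a nonrandom array.

\textup{(i)} The statistic $W(a)$ has mean zero and variance $\sigma^2=N\sum_i c_ip_{1i}p_{0i}S_i^2(a)$. If $\sigma>0$ and $\delta=\max_iR_i(a)/\sigma$, then
\[
\big|E\{e^{\iota tW(a)/\sigma}\}-e^{-t^2/2}\big|\leq\delta|t|^3\qquad(t\in\mathbb{R}).
\]

\textup{(ii)} Fix $z$, and let $n_{zi}\geq2$ and $\lambda_i\geq0$ for all $i$. Then $Q=\sum_i\lambda_is_{zi}^2(a)$ satisfies
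\[
E(Q)=\sumi\lambda_iS_i^2(a),\qquad
\var(Q)\leq2E(Q)\max_i\frac{\lambda_iR_i^2(a)}{n_{zi}}.
\]
\end{theorem}

Theorem~1 of \citet{liuyang} is an immediate consequence. To state it, let $y=y(1)$, let $\sigma_y^2=\sum_ic_i^2(1/n_{1i}-1/n_i)S_i^2(y)>0$, and define $\hat\sigma_y^2$ by replacing $S_i^2(y)$ with $s_{1i}^2(y)$. Put
\[
m_{1N}=\max_{i,j}\frac{(y_{ij}-y_{i\cdot})^2}{p_i^2\sum_{l}c_lS_l^2(y)n_{0l}/n_{1l}}.
\]

\begin{corollary}\label{cor:sampling}
If $m_{1N}/N\to0$, then $\sum_ic_i(\hat y_{1i}-y_{i\cdot})/\sigma_y\to\mathcal{N}(0,1)$ in distribution. If also $n_{1i}\geq2$ for all $i$, then $\hat\sigma_y^2/\sigma_y^2\to1$ in probability.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:finite} also gives asymptotic normality under the Lindeberg condition of \citet{bickel}. Let $a$ be centred within strata and scaled so that $\sigma=1$. The condition says that, for every $\eta>0$,
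\[
\ell(\eta)=\sumi\frac{n_ip_{1i}p_{0i}}{n_i-1}\sum_{j:\,|a_{ij}|>\eta}a_{ij}^2\to0.
\]
Choose $\eta_N\to0$ with $\ell(\eta_N)\to0$, and set $b_{ij}=a_{ij}1(|a_{ij}|\leq\eta_N)$. Then $\var\{W(a-b)\}\leq\ell(\eta_N)\to0$, so $\var\{W(b)\}\to1$. Since $R_i(b)\leq2\eta_N$, part \textup{(i)} shows that $W(b)$, and hence $W(a)$, tends to $\mathcal{N}(0,1)$ in distribution.
\end{remark}

\subsection{The stratified difference in means}

Conditions 1--6, here and in the next section, are those of \citet{liuyang}, with their numbering.

\begin{condition}\label{c:p}
For some constant $C\in(0,1/2)$ there are numbers $p_{i,\infty}\in(C,1-C)$ with $\max_i|p_i-p_{i,\infty}|\to0$.
\end{condition}

\begin{condition}\label{c:ymax}
For $z=0,1$, $\max_{i,j}\{y_{ij}(z)-y_{i\cdot}(z)\}^2/N\to0$.
\end{condition}

\begin{condition}\label{c:yvar}
Each of $V_1(y)$, $V_0(y)$ and $D(y)$ has a finite limit, and the limits of $V_1(y)$, $V_0(y)$ and $V(y)-D(y)$ are positive.
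\end{condition}

By \eqref{eq:basic} and Theorem~\ref{thm:finite}, the variance of $\hat\tau_{\unadj}$ is $\sigma^2_{\unadj}=\{V(y)-D(y)\}/N$. Its Neyman-type estimator is
\[
\hat\sigma^2_{\unadj}=\sumz\sumi\frac{c_i^2}{n_{zi}}s_{zi}^2\{y(z)\}.
\]

\begin{theorem}[\citet{liuyang}, Theorem 2]\label{thm:unadj}
Under Conditions \ref{c:p}--\ref{c:yvar}, $(\hat\tau_{\unadj}-\tau)/\sigma_{\unadj}\to\mathcal{N}(0,1)$ in distribution. If also $2\leq n_{1i}\leq n_i-2$ for all $i$, then $N\hat\sigma^2_{\unadj}$ tends in probability to $\lim V(y)$, which exceeds $\lim N\sigma^2_{\unadj}$ by $\lim D(y)\geq0$.
\end{theorem}

\section{Covariate adjustment}

Suppose from now on that $2\leq n_{1i}\leq n_i-2$ for all $i$. The estimator of \citet{liuyang} fits one slope vector in each arm by weighted least squares, with a separate intercept for each stratum. Explicitly,
\begin{gather*}
\hat\beta_z=\Big\{\sumi c_is_{zi}(X,X)\Big\}^{-1}\sumi c_is_{zi}\{X,y(z)\},\\
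\hat\tau_{\ols}=\sumi c_i\Big[\big\{\hat y_{1i}-(\hat X_{1i}-X_{i\cdot})^\T\hat\beta_1\big\}-\big\{\hat y_{0i}-(\hat X_{0i}-X_{i\cdot})^\T\hat\beta_0\big\}\Big].
\end{gather*}
If the matrix is singular, $\hat\beta_z$ may be defined arbitrarily; this event will be seen to have vanishing probability.

Let $S_{XX}=\sum_ic_iS_i(X,X)$ and $S_{Xy}(z)=\sum_ic_iS_i\{X,y(z)\}$. The population slopes and projection errors are
\[
\beta_z=S_{XX}^{-1}S_{Xy}(z),\qquad
\v_{ij}(z)=y_{ij}(z)-y_{i\cdot}(z)-(X_{ij}-X_{i\cdot})^\T\beta_z.
\]
The normalizing variance and its estimator are
\[
\sigma^2_{\ols}=\frac{V(\v)-D(\v)}{N},\qquad
\hat\sigma^2_{\ols}=\sumz\sumi\frac{c_i^2}{n_{zi}}s_{zi}^2\{y(z)-X^\T\hat\beta_z\}.
\]

\begin{condition}\label{c:xmax}
For $k=1,\ldots,K$, $\max_{i,j}(X_{ijk}-X_{i\cdot k})^2/N\to0$.
\end{condition}

\begin{condition}\label{c:evar}
Condition \ref{c:yvar} holds with $\v$ in place of $y$.
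\end{condition}

\begin{condition}\label{c:xvar}
The matrix $S_{XX}$ has a finite invertible limit. For $z=0,1$, the quantities $S_{Xy}(z)$, $\sum_ic_i|S_i(X,X)|$ and $\sum_ic_i|S_i\{X,y(z)\}|$ have finite limits, where absolute values are entrywise.
\end{condition}

\begin{theorem}[\citet{liuyang}, Theorem 3]\label{thm:main}
Assume Conditions \ref{c:p}--\ref{c:xvar}, and that $2\leq n_{1i}\leq n_i-2$ for all $i$.

\textup{(i)} In distribution, $(\hat\tau_{\ols}-\tau)/\sigma_{\ols}\to\mathcal{N}(0,1)$.

\textup{(ii)} In probability, $N\hat\sigma^2_{\ols}\to\lim V(\v)$ and $N(\hat\sigma^2_{\ols}-\sigma^2_{\ols})\to\lim D(\v)\geq0$.

\textup{(iii)} Suppose also that $p_{i,\infty}=p$ for all $i$, and put
\[
\beta^i=p_{0i}\beta_1+p_{1i}\beta_0,\qquad
\Delta_i^2=\frac{(\beta^i)^\T S_i(X,X)\beta^i}{p_{1i}p_{0i}}.
\]
Then $N(\sigma^2_{\ols}-\sigma^2_{\unadj})\to-\lim\sum_ic_i\Delta_i^2\leq0$ and, in probability,
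\[
N(\hat\sigma^2_{\ols}-\hat\sigma^2_{\unadj})\to-\lim\Big(\frac{\beta_1^\T S_{XX}\beta_1}{p}+\frac{\beta_0^\T S_{XX}\beta_0}{1-p}\Big)\leq0.
\]
\end{theorem}

\begin{remark}
A common limit $p$ is needed only for the two comparisons in part \textup{(iii)}. The proof never uses the convergence of the absolute covariances in Condition \ref{c:xvar}. It needs only their boundedness, which follows from the other assumptions.
\end{remark}

\section{Discussion}

The probabilistic content of Theorem~\ref{thm:main} lies in Proposition~\ref{prop:swap} and its two applications in Theorem~\ref{thm:finite}. The rest is least squares algebra, along the lines of \citet{lin} and \citet{liuyang}. The sizes of the strata play no role because two swaps suffice to move a pair of units in a stratum of any size.

The results of \citet{tuvaandorj}, \citet{tian} and \citet{roos} cover general permutation statistics, and the last two give Berry--Esseen bounds that we do not recover. Using any of them for Theorem~\ref{thm:main} would, however, still leave the sample covariances to be handled by a second argument. We have not treated the separate result of \citet{liuyang} on stratum-specific slopes in a bounded number of large strata, which they deduce from \citet{liding}.

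\appendix

\section{Proofs of the main results}

\subsection*{Proof of Proposition~\ref{prop:swap}}

\begin{proof}
Fix $i,u,v$, and write $A_{jk}=\{Z_{ij}=u,\ Z_{ik}=v\}$ for $j\neq k$. At most two transpositions carry $(j,k)$ to any other ordered pair $(j',k')$: move $j$ to $j'$, then move the image of $k$ to $k'$. They map $A_{jk}$ bijectively onto $A_{j'k'}$ and change $F$ by at most $2L$. Hence the events $A_{jk}$ are equally likely, and any two of the means $E(F\mid A_{jk})$ differ by at most $2L$. Every assignment belongs to the same number of these events, so $E(F)$ is the average of these means.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:finite}}

\begin{proof}
Let $r=(i,j,k)$ run over the ordered pairs of distinct units in a common stratum, and put $d_r=a_{ij}-a_{ik}$. Recall that the variance of $m$ numbers $x_j$, with divisor $m-1$, equals $\sum_{j\neq k}(x_j-x_k)^2/\{2m(m-1)\}$.

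(i) Write $W=W(a)$ and $A_r=\{Z_{ij}=1,\ Z_{ik}=0\}$. Since $\sum_{j,k}Z_{ij}(1-Z_{ik})(a_{ij}-a_{ik})=n_i\sum_j(Z_{ij}-p_i)a_{ij}$, we have $W=\sum_rd_r1(A_r)/n_i$. Swapping $j$ and $k$ maps $A_r$ onto the event for the reversed pair $(i,k,j)$ and subtracts $d_r$ from $W$. The reversed pair has coefficient $-d_r/n_i$. Averaging each term with its reverse therefore gives, for any function $f$,
\begin{equation}\label{eq:sym}
E\{Wf(W)\}=\sum_r\frac{d_r\pr(A_r)}{2n_i}\,E\{f(W)-f(W-d_r)\mid A_r\}.
\end{equation}
Put $w_r=d_r^2\pr(A_r)/(2n_i)$, where $\pr(A_r)=n_{1i}n_{0i}/\{n_i(n_i-1)\}$. Taking $f(x)=1$ and $f(x)=x$ shows that $E(W)=0$ and $\var(W)=\sum_rw_r=\sigma^2$.

Rescale $a$ so that $\sigma=1$. Then $|d_r|\leq\delta$, and the $w_r$ are nonnegative with sum one. Let $\varphi(t)=E(e^{\iota tW})$. With $f(x)=\iota e^{\iota tx}$, identity \eqref{eq:sym} reads
\[
\varphi'(t)=-t\sum_rw_r\Big(\int_0^1e^{-\iota utd_r}\,du\Big)E(e^{\iota tW}\mid A_r).
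\]
The integral is within $\delta|t|/2$ of one. A swap changes $e^{\iota tW}$ by at most $\delta|t|$, so by Proposition~\ref{prop:swap} the conditional mean is within $2\delta|t|$ of $\varphi(t)$; its modulus is at most one. Thus $|\varphi'(t)+t\varphi(t)|\leq3\delta t^2$, and
\[
|\varphi(t)-e^{-t^2/2}|=\Big|\int_0^te^{(u^2-t^2)/2}\{\varphi'(u)+u\varphi(u)\}\,du\Big|\leq\delta|t|^3.
\]

(ii) Now let $A_r=\{Z_{ij}=Z_{ik}=z\}$ and $q_r=\lambda_id_r^2/\{2n_{zi}(n_{zi}-1)\}$, so that $Q=\sum_rq_r1(A_r)$. The formula for $E(Q)$ follows from $\pr(A_r)=n_{zi}(n_{zi}-1)/\{n_i(n_i-1)\}$. A swap in stratum $i$ replaces at most one member of arm $z$. It thereby replaces $2(n_{zi}-1)$ terms of $Q$, with the old and new terms all lying between $0$ and $\lambda_iR_i^2(a)/\{2n_{zi}(n_{zi}-1)\}$. So $Q$ changes by at most $L=\max_i\lambda_iR_i^2(a)/n_{zi}$, and Proposition~\ref{prop:swap} gives
\[
\var(Q)=\sum_rq_r\pr(A_r)\{E(Q\mid A_r)-E(Q)\}\leq2LE(Q).\qedhere
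\]
\end{proof}

\subsection*{Proof of Corollary~\ref{cor:sampling}}

\begin{proof}
Take $a_{ij}=y_{ij}/(Np_i)$. Then $W(a)=\sum_ic_i(\hat y_{1i}-y_{i\cdot})$, $\sigma=\sigma_y$ and $\delta^2\leq4m_{1N}/N\to0$. Theorem~\ref{thm:finite}(i) and the continuity theorem give the first claim. With $z=1$ and $\lambda_i=n_{1i}p_{0i}$ in Theorem~\ref{thm:finite}(ii), we have $Q=\hat\sigma_y^2$, so $\hat\sigma_y^2/\sigma_y^2$ has mean one and variance at most $2\delta^2$.
\end{proof}

\subsection*{A lemma on regular arrays}

Call a nonrandom array $a$, indexed by $N$, \emph{regular} if
\[
\max_iR_i^2(a)/N\to0,\qquad\sumi c_iS_i^2(a)=O(1).
\]
Regularity is preserved by sums, by uniformly bounded stratum-specific factors, and by adding stratum-specific constants. Under Condition~\ref{c:p}, the factors $1/p_{zi}$ are uniformly bounded for large $N$. The next lemma restates Theorem~\ref{thm:finite} for regular arrays and is proved in Appendix~\ref{app:lemma}.

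\begin{lemma}\label{lem:regular}
Assume Condition~\ref{c:p}, and let $a$ and $b$ be regular.

\textup{(a)} We have $W(a)=O_p(N^{1/2})$. If $\var\{W(a)\}/N$ has a positive limit, then $W(a)/[\var\{W(a)\}]^{1/2}\to\mathcal{N}(0,1)$ in distribution.

\textup{(b)} We have $\sum_ic_i|S_i(a,b)|=O(1)$. If $n_{zi}\geq2$ for all $i$, and the nonrandom weights $\omega_i\geq0$ are uniformly bounded, then
\[
\sumi c_i\omega_is_{zi}(a,b)=\sumi c_i\omega_iS_i(a,b)+o_p(1).
\]
\end{lemma}

\subsection*{Proof of Theorem~\ref{thm:unadj}}

\begin{proof}
Conditions \ref{c:p}--\ref{c:yvar} make $y(1)$, $y(0)$ and $y^*$ regular. Asymptotic normality follows from \eqref{eq:basic} and Lemma~\ref{lem:regular}(a). Since $Nc_i^2/n_{zi}=c_i/p_{zi}$, Lemma~\ref{lem:regular}(b) with $\omega_i=1/p_{zi}$ gives $N\hat\sigma^2_{\unadj}=V(y)+o_p(1)$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}

\begin{proof}
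By Conditions \ref{c:xmax} and \ref{c:xvar}, each covariate is regular and each $\beta_z$ converges. Hence $\v(1)$, $\v(0)$ and $\v^*$ are regular. The definition of $\beta_z$ says that
\begin{equation}\label{eq:normal}
\sumi c_iS_i\{X,\v(z)\}=0.
\end{equation}
By Lemma~\ref{lem:regular}(b), $\sum_ic_is_{zi}(X,X)=S_{XX}+o_p(1)$, which is invertible with probability tending to one. On that event,
\[
h_z=\hat\beta_z-\beta_z=\Big\{\sumi c_is_{zi}(X,X)\Big\}^{-1}\sumi c_is_{zi}\{X,\v(z)\}.
\]
The same lemma and \eqref{eq:normal} therefore give $h_z=o_p(1)$.

(i) The estimator $\hat\tau_{\ols}$ is the stratified difference in means of the arrays
\[
y_{ij}(z)-(X_{ij}-X_{i\cdot})^\T\hat\beta_z=y_{i\cdot}(z)+\v_{ij}(z)-(X_{ij}-X_{i\cdot})^\T h_z,
\]
whose average treatment effect is $\tau$. The first identity in \eqref{eq:basic} holds assignment by assignment, so it applies to these arrays. Writing $X/p_z$ for the array $(X_{ij}/p_{zi})$ and using Lemma~\ref{lem:regular}(a), we obtain
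\[
N(\hat\tau_{\ols}-\tau)=W(\v^*)-\sumz h_z^\T W(X/p_z)=W(\v^*)+o_p(N^{1/2}).
\]
By \eqref{eq:basic} and Theorem~\ref{thm:finite}(i), $\var\{W(\v^*)\}/N=N\sigma^2_{\ols}$, which has a positive limit by Condition~\ref{c:evar}. Lemma~\ref{lem:regular}(a) and Slutsky's lemma prove (i).

(ii) Expanding the residual variances gives
\[
N\hat\sigma^2_{\ols}=\sumz\sumi\frac{c_i}{p_{zi}}\Big[s_{zi}^2\{\v(z)\}-2h_z^\T s_{zi}\{X,\v(z)\}+h_z^\T s_{zi}(X,X)h_z\Big].
\]
By Lemma~\ref{lem:regular}(b), the first terms sum to $V(\v)+o_p(1)$, and the weighted sums that multiply $h_z$ are $O_p(1)$. Thus $N\hat\sigma^2_{\ols}=V(\v)+o_p(1)$. Since $N\sigma^2_{\ols}=V(\v)-D(\v)$, this proves (ii).

(iii) Up to stratum-specific constants, $y(z)=\v(z)+X^\T\beta_z$ and $y^*=\v^*+X^\T\beta^i/(p_{1i}p_{0i})$. Expanding the variances, and using \eqref{eq:basic} for the first line, yields
\begin{align*}
N(\sigma^2_{\unadj}-\sigma^2_{\ols})&=\sumi c_i\Delta_i^2+2\sumz\sumi c_i\Big(\frac{\beta^i}{p_{zi}}\Big)^\T S_i\{X,\v(z)\},\\
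V(y)-V(\v)&=\sumz\sumi c_i\frac{\beta_z^\T S_i(X,X)\beta_z}{p_{zi}}+2\sumz\sumi c_i\Big(\frac{\beta_z}{p_{zi}}\Big)^\T S_i\{X,\v(z)\}.
\end{align*}
In the double sums, replace $(p_{1i},p_{0i})$ by $(p,1-p)$, including inside $\beta^i$. The error is $o(1)$, because $p_i\to p$ uniformly and the weighted absolute covariances are bounded by Lemma~\ref{lem:regular}(b). The coefficients then no longer depend on $i$, so both cross terms vanish by \eqref{eq:normal}. Hence
\begin{align*}
N(\sigma^2_{\unadj}-\sigma^2_{\ols})&=\sumi c_i\Delta_i^2+o(1),\\
V(y)-V(\v)&=\frac{\beta_1^\T S_{XX}\beta_1}{p}+\frac{\beta_0^\T S_{XX}\beta_0}{1-p}+o(1).
\end{align*}
The left sides converge by Conditions \ref{c:yvar} and \ref{c:evar}. Finally, $N(\hat\sigma^2_{\unadj}-\hat\sigma^2_{\ols})=V(y)-V(\v)+o_p(1)$ by Theorem~\ref{thm:unadj} and part (ii).
\end{proof}

\section{Proof of the lemma}\label{app:lemma}

\begin{proof}
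(a) By Theorem~\ref{thm:finite}(i), $W(a)$ has mean zero and variance $\sigma^2=O(N)$. If $\sigma^2/N$ has a positive limit, then $\delta^2=\max_iR_i^2(a)/\sigma^2\to0$, and the continuity theorem applies.

(b) The first claim follows from $2|S_i(a,b)|\leq S_i^2(a)+S_i^2(b)$. For the second, take $\lambda_i=c_i\omega_i$ in Theorem~\ref{thm:finite}(ii). Then $E(Q)=O(1)$ and $\lambda_iR_i^2(a)/n_{zi}=\omega_iR_i^2(a)/(Np_{zi})\to0$ uniformly in $i$, so $\var(Q)\to0$. This settles the case $a=b$. The general case follows by applying it to $a+b$ and $a-b$ and subtracting.
\end{proof}

\end{document}
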